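\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\allowdisplaybreaks[1]

\title{On the final motions of an asymmetric rigid body\\
under a constant body-fixed torque}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Grammel's self-excited top, a rigid body with three distinct
moments of inertia driven by a torque that is constant in the body frame.
For every torque not parallel to a principal axis, we classify the behaviour
of all solutions of Euler's equations at infinite time. No smallness is
assumed. Bounded solutions converge to an equilibrium, so there is no periodic
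or other nontrivial recurrent motion. An open set of initial conditions of full
measure leads to spin-up around the major or the minor axis. We parametrize the
solutions with linearly growing spin around these axes by their regularized
limits, and we determine which changes of axis are possible between
$t=-\infty$ and $t=+\infty$.
\end{abstract}

\section{Introduction}

This paper concerns Euler's equations
\begin{equation}\label{euler}
 I\dot\omega+\omega\times I\omega=M,\qquad
 I=\mathrm{diag}(I_1,I_2,I_3),\quad I_1>I_2>I_3>0,
\end{equation}
where $\omega(t)\in\R^3$ is the angular velocity and the torque
$M=(M_1,M_2,M_3)$ is constant in the frame of the principal axes. They
describe, for example, a spacecraft with a steadily firing thruster.
Grammel \cite{G1,G2} posed the problem of describing the motion of this
\emph{self-excited} body; see also the book of Leimanis \cite{Le}.

The classical solved cases are the body with two equal moments, due to
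B\"odewadt \cite{Bo}, and the torque along a principal axis \cite{G2,Le}.
Outside these cases, Tsiotras and Longuski \cite{TL1,TL2} constructed
approximate solutions for nearly symmetric bodies and for motions close to a
spin. Small torques were treated by averaging by Neishtadt \cite{Ne}, who
included dissipation, and by Pivovarov \cite{Pi}; related computations are in
\cite{Tr}. For a general torque, the equilibria and their stability were
studied in \cite{G1} and by Livneh and Wie \cite{LW}, whose numerical
experiments point to an eventual spin-up around the major or the minor axis.

To our knowledge this picture has not been proved, and it has not been known
whether periodic or chaotic motions exist for a general torque. The flow
preserves volume and has no evident first integral, so one might expect
invariant tori and horseshoes. In Theorem \ref{thm1} we show that there are
none, and we list the final motions for every asymmetric body and every torque
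outside Grammel's solved cases. Theorem \ref{thm2} gives the asymptotics of
spin-up, and Theorem \ref{thm3} relates the two ends of the time axis. These
results settle the qualitative problem. They do not provide a solution in
closed form.

\subsection{Normalized equations and final motions}

Put $k_1=(I_2-I_3)/I_1$, $k_2=(I_1-I_3)/I_2$, $k_3=(I_1-I_2)/I_3$ and
$D=\mathrm{diag}(\sqrt{k_2k_3},\sqrt{k_3k_1},\sqrt{k_1k_2})$. In terms of
$\xi=(x,y,z)=D\omega$ and $(a,b,c)=DI^{-1}M$, equation \eqref{euler} takes the
usual normalized form
\begin{equation}\label{sys}
 \dot x=yz+a,\qquad \dot y=-zx+b,\qquad \dot z=xy+c .
\end{equation}
Thus $x,y,z$ correspond to the major, intermediate and minor axes. We assume
throughout that $M$ is not parallel to a principal axis, that is,
\begin{equation}\label{ass}
 \text{at least two of }a,b,c\text{ are nonzero.}
\end{equation}
Then \eqref{sys} has equilibria only if $abc>0$, and in that case they are
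\begin{equation}\label{equil}
 \pm\sqrt{abc}\,\bigl(-1/a,\ 1/b,\ -1/c\bigr).
\end{equation}
Let $K(k)$ be the complete elliptic integral of the first kind with
modulus $k$.

\begin{thm}\label{thm1}
Every solution of \eqref{sys} exists for all real $t$. As $t\to+\infty$ it is
of exactly one of the following types.
\begin{itemize}
\item[\rm(E)] It converges to one of the equilibria \eqref{equil}.
\item[\rm(X)] $x^2-z^2\to+\infty$. If $a\ne0$, then $x=at+O(1)$ and $y,z$ are
bounded. If $a=0$, then $x$ eventually has the sign of $-bc$, and for some
$k\in[0,1)$
\begin{equation}\label{slow}
 \frac{y^2+z^2}{x^2+y^2}\to k^2,\qquad
 (x^2+y^2)^{3/2}\sim\frac{3\pi|bc|}{2(1-k^2)K(k)}\,t .
\end{equation}
\item[\rm(Z)] As in {\rm(X)}, with $(x,a)$ and $(z,c)$ interchanged.
\item[\rm(Y)] $|y|\to\infty$, $xy\to-c$ and $yz\to-a$. If $b\ne0$, then
$y=bt+O(1)$. If $b=0$, then $y^3\sim-3act$.
\end{itemize}
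The initial conditions of type {\rm(X)} and those of type {\rm(Z)} form two
nonempty open sets, whose union has full Lebesgue measure in $\R^3$.
\end{thm}

The proof occupies Sections \ref{sec2} and \ref{sec3}. Its main step is the
explicit Lyapunov function of Proposition \ref{lyap}.

\begin{rmk}
Assumption \eqref{ass} is necessary. If $a=b=0$, then $x+\I y=re^{\I\varphi}$
with $r$ constant and $\ddot\varphi=-\frac12r^2\sin2\varphi-c$. The case
$b=c=0$ is symmetric. If $a=c=0$, there are solutions
$(x,z)=\rho(\cosh\sigma,\sinh\sigma)$ with $\rho$ constant and
$\ddot\sigma=b-\frac12\rho^2\sinh2\sigma$. Both second order equations have
periodic solutions. Hence \eqref{euler} has a nonconstant periodic solution if
and only if $M$ lies on a principal axis.
\end{rmk}

\subsection{Boundary values of the spin-up solutions}

The second result refines type (X) when $a\neq0$. The statement for type (Z)
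follows by interchanging $(x,a)$ and $(z,c)$. Let $Q(t)\in SO(3)$ be the
attitude of the body, so that $\dot Qe=Q(\omega\times e)$ for $e\in\R^3$, and
let $e_1=(1,0,0)$.

\begin{thm}\label{thm2}
Let $a\ne0$. Every solution of type {\rm(X)} has a boundary value
$(x_0,w_0)\in\R\times\mathbb C$ such that, as $t\to+\infty$,
\begin{equation}\label{bv}
 x(t)=at+x_0+O(t^{-1}),\qquad
 e^{\frac{\I(at+x_0)^2}{2a}}\,t^{\frac{\I bc}{a^2}}\,
 \bigl(z(t)+\I y(t)\bigr)=w_0+O(t^{-1}).
\end{equation}
Every point of $\R\times\mathbb C$ is the boundary value of exactly one such
solution. Moreover, the major axis $Q(t)e_1$ converges to a fixed direction in
space, with error $O(t^{-1})$.
\end{thm}

\subsection{Transitions from $t=-\infty$ to $t=+\infty$}

If $\xi(t)$ solves \eqref{sys}, so does $-\xi(-t)$. We call the type of the
latter the \emph{past type} of $\xi$. We write $\mathrm X\to\mathrm Z$ for a
solution of past type (X) and type (Z), and similarly for the other pairs.

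\begin{thm}\label{thm3}
If $|a|>|c|$, then each of the transitions $\mathrm X\to\mathrm X$,
$\mathrm X\to\mathrm Z$ and $\mathrm Z\to\mathrm X$ occurs on a nonempty open
set of initial conditions, and $\mathrm Z\to\mathrm Z$ never occurs. If
$|a|<|c|$, the same holds with $\mathrm X$ and $\mathrm Z$ interchanged. In both
cases the only solutions bounded on all of $\R$ are the equilibria.

If $|a|=|c|$, then neither $\mathrm X\to\mathrm X$ nor
$\mathrm Z\to\mathrm Z$ occurs, so almost every solution changes its axis.
\end{thm}

In the original variables, $|a|\ge|c|$ means
$I_3(I_1-I_2)M_1^2\ge I_1(I_2-I_3)M_3^2$. Under such a torque, a body that has
been spinning down around its minor axis never spins up again around that axis.
Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec4}.

\section{Monotone functions and bounded solutions}\label{sec2}

The letters $C$ and $\delta$ stand for positive constants that do not depend
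on $t$ and need not be the same at each occurrence. We use two kinds of
symmetries of \eqref{sys}. One may change the signs of two of $x,y,z$ together
with the corresponding two of $a,b,c$, and one may interchange $(x,a)$ with
$(z,c)$. Theorem \ref{thm1} is invariant under these changes and under
translation of time.

\subsection{Reduction to a wedge}

\begin{lem}\label{basic}
Every solution is global and satisfies $|\xi(t)|\le C(1+|t|)$. The flow
preserves volume. If $f$ is a linear form on $\R^3$ and
$\int_t^{t+s}f(\xi)\to0$ as $t\to+\infty$, uniformly in $s\in[0,1]$, then
$f(\xi(t))=o(1+|\xi(t)|)$.
\end{lem}

\begin{proof}
The derivative of $x^2+2y^2+z^2$ is $2(ax+2by+cz)$, and the vector field has
zero divergence. This gives the first two claims.

Suppose that $|f(\xi(t))|\ge\delta g$, where $g=1+|\xi(t)|$. Since
$|\dot\xi|\le C(1+|\xi|)^2$, we have $|f(\xi)|\ge\delta g/2$ on
$[t,t+\delta'/g]$, with $\delta'\in(0,1)$ independent of $t$. The integral of
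$f(\xi)$ over this interval has modulus at least $\delta\delta'/2$. This is
impossible for large $t$.
\end{proof}

The separatrices of the free top lie in the planes $x=\pm z$. Put
\[
 p=x+z,\qquad q=x-z,\qquad \alpha=a+c,\qquad\gamma=a-c,\qquad
 W=\frac{x^2-z^2}2=\frac{pq}2 .
\]
Then
\begin{equation}\label{pq}
 \dot p=yp+\alpha,\qquad \dot q=-yq+\gamma,\qquad
 \dot W=ax-cz=\frac{\alpha q+\gamma p}{2}.
\end{equation}
If $\alpha\ne0$, then $\dot p=\alpha$ at every zero of $p$, so $p$ has at most
one zero. If $\alpha=0$, then $p$ has no zero or vanishes identically. The same
holds for $q$ and $\gamma$.

\begin{defi}
We distinguish three cases, each with its wedge $\W$:
\[
\begin{array}{lll}
 \text{(A)}&|a|>|c|,&\W=\{p>0,\ q>0\},\\
 \text{(B)}&|a|<c,&\W=\{p>0,\ q>0\},\\
 \text{(C)}&a=c\ne0,&\W=\{p>0,\ q\ge0\}.
\end{array}
\]
A solution is \emph{reduced} if one of these cases holds and $\xi(t)\in\W$ for
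all $t\ge0$.
\end{defi}

Every solution becomes reduced after a symmetry and a translation of time.
Indeed, the symmetries act on $(p,q)$ and on $(\alpha,\gamma)$ by all signed
permutations, and $(\alpha,\gamma)\neq(0,0)$ by \eqref{ass}. If $p$ and $q$ are
eventually nonzero, we make both positive. Interchanging them changes the sign
of $c$ and preserves $a$, which brings us to (A), (B) or (C). If one of them
vanishes identically, we take it to be $q$. Then $\gamma=0$, and we obtain (C).

In $\W$ we have $x>0$ and $|z|\le x$. In case (B) put $m=\min(p,q)$, and in
case (C) put $m=p$. We call a continuous function $\Phi$ on $\W$
\emph{admissible} if
\[
 \Phi\ge\delta|\xi|^2-C\bigl(1+\log^+(1/m)\bigr).
\]

\begin{lem}\label{compact}
Let $\xi$ be reduced, in case {\rm(B)} or {\rm(C)}, and let $\Phi$ be
admissible. If $\Phi(\xi(t))$ is bounded above for $t\ge0$, then $\xi(t)$ stays
in a compact subset of $\W$. If $\Phi(\xi(t))\to+\infty$, then
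$|\xi(t)|\to\infty$.
\end{lem}

\begin{proof}
Under the first hypothesis, $|\xi|^2\le C(1+\log^+(1/m))$, so it suffices to
bound $m$ from below. The same inequality shows that $m|y|$ is small when $m$
is small.

In case (B) we have $\alpha>0>\gamma$. By \eqref{pq} there is $\delta$ such
that $\dot q\le\gamma/2$ whenever $q=m\le\delta$, and $\dot p\ge\alpha/2$
whenever $p=m\le\delta$. The condition $q=m\le\delta$ would therefore persist
forwards in time and drive $q$ to zero, so it never holds. The condition
$p=m\le\delta$ persists backwards in time and gives $p(t)\ge p(0)$. Hence
$m\ge\min(\delta,p(0))$. In case (C) we have $|\dot p-\alpha|\le|\alpha|/2$
whenever $p\le\delta$, and one of the same two arguments applies, according to
the sign of $\alpha$.

Under the second hypothesis, suppose that $\xi(t_n)\to\xi_*$ with
$t_n\to+\infty$. Then $\xi_*\notin\W$, so $m(\xi_*)=0$. By \eqref{pq}, the
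solution through $\xi_*$ lies outside $\overline\W$ at some small positive or
negative time. By continuous dependence $\xi(t)$ also leaves $\overline\W$ at
large times, a contradiction.
\end{proof}

\subsection{A Lyapunov function}

In this subsection we assume (B). Put
\[
 \varepsilon=\sqrt{a^2+c^2},\qquad \mu=-\frac{ac}{a^2+c^2},\qquad
 u=\varepsilon\,\frac{cx-az}{c^2-a^2},\qquad
 v=\varepsilon\,\frac{cz-ax}{c^2-a^2}.
\]
Then $|\mu|<1/2$, $x=(cu+av)/\varepsilon$ and $z=(au+cv)/\varepsilon$. The wedge
is $\{u>|v|\}$, and \eqref{sys} becomes
\begin{equation}\label{uv}
 \dot u=yv,\qquad \dot v=yu+\varepsilon,\qquad \dot y=-uv+b+\mu(u^2+v^2).
\end{equation}
Write $u=\rho\cosh\sigma$, $v=\rho\sinh\sigma$ and $R^2=u^2+y^2$. Here $\rho^2$
is a constant multiple of $W$, and $\sigma-\frac12\log(p/q)$ is constant. Define
\[
 E=\frac{R^2}{2}-\mu uv-b\sigma,\qquad
 F=\varepsilon\arctan\frac yu-\frac{\rho^2}{2}.
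\]
When $a=b=0$, these are the two classical first integrals. Since $|\mu|<1/2$ and
$|v|<u$, the function $E$ is admissible. From \eqref{uv} we get
\begin{gather*}
 \rho\dot\rho=-\varepsilon v,\qquad
 \dot\sigma=y+\frac{\varepsilon u}{\rho^2},\qquad
 \frac d{dt}(uv)=y(u^2+v^2)+\varepsilon u,\\
 R\dot R=y\bigl(b+\mu(u^2+v^2)\bigr),\qquad
 \frac d{dt}\arctan\frac yu=-v+\frac{u}{R^2}\bigl(b+\mu(u^2+v^2)\bigr),
\end{gather*}
and therefore
\begin{equation}\label{EF}
 \dot E=-\frac{\varepsilon u}{\rho^2}\,(b+\mu\rho^2),\qquad
 \dot F=\frac{\varepsilon u}{R^2}\,(b+\mu\rho^2+2\mu v^2).
\end{equation}

By \eqref{ass}, $(b,\mu)\ne(0,0)$. So if $b\mu\ge0$, then $\dot E$ has no zero in
$\W$. The case $b\mu<0$, that is $abc>0$, requires a combination of $E$ and $F$.
The rescaling $\xi(t)\mapsto\kappa\xi(\kappa t)$ with $\kappa>0$ multiplies
$(a,b,c)$ by $\kappa^2$ and preserves $\mu$. In this case we may therefore
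assume $b=-\mu$.

\begin{pro}\label{lyap}
Assume {\rm(B)} and $b=-\mu\ne0$. The $C^1$ function
\[
 V=F+\int_0^E\frac{ds}{\max(1,2s)}
\]
satisfies $\mu\dot V\ge0$ in $\W$, with strict inequality where $v\ne0$.
Consequently, a solution in $\W$ along which $V$ is constant is an equilibrium.
\end{pro}

\begin{proof}
Put $\Lambda=R^2/\max(1,2E)$. By \eqref{EF},
\[
 \dot V=\frac{\varepsilon\mu u}{R^2}\,(2v^2-N),\qquad
 N=(\rho^2-1)\Bigl(\frac{\Lambda}{\rho^2}-1\Bigr).
\]
By continuity, it is enough to prove $N<2v^2$ when $v\ne0$. Set
\[
 \tau=|\sigma|>0,\qquad s=\sinh\tau,\qquad h=\cosh\tau,\qquad
 d=|\rho^2sh-\tau| .
\]
Then $u^2=\rho^2h^2$ and $v^2=\rho^2s^2$. Since $2E=R^2-2\mu(uv-\sigma)$, we have
$|2E-R^2|\le d$. The identity $h^2-sh=(1+e^{-2\tau})/2$ and the bounds
$s/h\le\tau\le sh$ give
\begin{equation}\label{elem}
 h^2-sh\ge\frac12,\qquad 1\le h^2-sh+\tau\le h^2,\qquad
 0\le sh-\tau\le\frac{s^3}{h}.
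\end{equation}

Suppose first that $\rho\ge1$. Then $d=\rho^2sh-\tau$, and \eqref{elem} gives
\[
 2E\ge R^2-d\ge u^2-d=\rho^2(h^2-sh)+\tau\ge\frac{\rho^2+1}{2}\ge1 .
\]
Hence
\[
 \Lambda\le\frac{R^2}{R^2-d}\le\frac{u^2}{u^2-d}\le\frac{2\rho^2h^2}{\rho^2+1},
\]
and
\[
 N\le(\rho^2-1)\Bigl(\frac{2(1+s^2)}{\rho^2+1}-1\Bigr)
 \le\frac{\rho^2-1}{\rho^2+1}\,2s^2<2v^2 .
\]

Now suppose that $\rho<1$, and write $N=(1-\rho^2)(1-\Lambda/\rho^2)$. If
$2E\le1$, then $\Lambda=R^2\ge\rho^2$ and $N\le0$. If $2E>1$, then
$\Lambda\ge R^2/(R^2+d)\ge u^2/(u^2+d)$, so
\[
 1-\frac{\Lambda}{\rho^2}\le\frac{u^2+d-h^2}{u^2+d}.
\]
Thus $N\le0$ unless $u^2+d>h^2$, which we now assume. If $\rho^2sh\le\tau$, we
would have $u^2+d=\rho^2(h^2-sh)+\tau\le h^2$ by \eqref{elem}. Therefore
$d=\rho^2sh-\tau\le\rho^2(sh-\tau)$. Using $u^2<h^2<u^2+d$, we obtain
\[
 N\le\frac d{h^2}\le\frac{\rho^2s^3}{h^3}\le v^2 .
\]

This proves the inequality. If $V$ is constant along a solution, then
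$v\equiv0$. By \eqref{uv}, $u$ is constant and $y=-\varepsilon/u$.
\end{proof}

\subsection{Solutions along which $W$ is bounded}

\begin{pro}\label{dich}
A reduced solution along which $W$ is bounded for $t\geq0$ either converges to
an equilibrium or satisfies $|\xi(t)|\to\infty$.
\end{pro}

\begin{proof}
We use LaSalle's invariance principle in the following form. The limit set of
an orbit that stays in a compact subset of $\W$ is nonempty, connected and
invariant, and a continuous function that converges along the orbit is constant
on it.

\emph{Case} (A). Here $\alpha$ and $\gamma$ have the sign of $a$. By \eqref{pq},
\begin{equation}\label{caseA}
 \operatorname{sign}(a)\,\dot W\ge\sqrt{2\alpha\gamma W}.
\end{equation}
So $W$ cannot remain positive and bounded, and this case does not arise.

\emph{Case} (B). The function $F$ is bounded along the solution. If $b\mu\ge0$,
then $E$ is monotone, and if $b\mu<0$, then $V$ is monotone. In either event $E$
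is bounded above or tends to $+\infty$. By Lemma \ref{compact}, either
$|\xi|\to\infty$ or the orbit stays in a compact subset of $\W$. The second
alternative is impossible if $b\mu\ge0$, because $\dot E$ has no zero. If
$b\mu<0$, it implies by Proposition \ref{lyap} that the limit set consists of
equilibria, hence is a single equilibrium.

\emph{Case} (C). With $u=p/2$, the equations read
\[
 \dot u=yu+a,\qquad \dot q=-yq,\qquad \dot y=b-u^2+\frac{q^2}4,
\]
and $W=uq$, $\dot W=aq$. The function
\[
 H=\frac{y^2}2+\frac{u^2}2+\frac{q^2}8-b\log u
\]
is admissible, and $\dot H=a(u^2-b)/u$. If $b\le0$, then $\dot H$ has no zero,
and we conclude as in case (B).

Let $b=\beta^2$ with $\beta>0$. The admissible function $G=H+ay/\beta$ satisfies
\begin{equation}\label{G}
 \dot G=-\frac{a(u+\beta)(u-\beta)^2}{\beta u}+\frac{aq^2}{4\beta}.
\end{equation}
Since $W$ is bounded and $q\ge0$, we have $\int_0^\infty q<\infty$. We claim
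that $q\to0$. Otherwise $q$ has local maxima at times $t_n\to\infty$ with
$q(t_n)\ge\delta$. At these times $y=0$ and $u=W/q\le C$, so $1+|\xi|\le Cq$.
This contradicts Lemma \ref{basic}.

It follows that $\int_0^\infty q^2<\infty$, and \eqref{G} shows that $G$ has a
limit in $[-\infty,+\infty]$. By Lemma \ref{compact}, either $|\xi|\to\infty$ or
the orbit stays in a compact subset of $\W$. In the latter event $q=0$ and $G$
is constant on the limit set. By \eqref{G}, $u\equiv\beta$ there, and hence
$y\equiv-a/\beta$. This point is an equilibrium.
\end{proof}

\section{Unbounded solutions}\label{sec3}

Sections \ref{s31} and \ref{s32} treat the reduced solutions with $W$ unbounded.
Section \ref{s33} shows that the remaining unbounded ones are of type (Y). In
the half-space $x>0$ we put
\[
 r=\sqrt{x^2+y^2},\qquad\varphi=\arctan\frac yx,\qquad J=W-c\varphi .
\]
Since $\dot\varphi=-z+(bx-ay)/r^2$, the term $-cz$ of $\dot W$ cancels, and
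\begin{equation}\label{J}
 \dot J=ax-\frac{c(bx-ay)}{r^2},\qquad |J-W|\le\frac{\pi|c|}2 .
\end{equation}

\subsection{Spin-up when $a\ne0$}\label{s31}

\begin{lem}\label{fast}
If $a<0$, then $W$ is bounded along every reduced solution. If $a>0$ and $J_0$
is sufficiently large, then $\mathcal O=\{x>0,\ J>J_0\}$ is forward invariant,
and every solution in $\mathcal O$ has $x=at+O(1)$ and bounded $y,z$.
\end{lem}

\begin{proof}
We have $x^2\ge2W\ge2J-\pi|c|$. Hence for large $J_0$, the inequality $J\ge J_0$
implies $x\ge1$ and $|\dot J-ax|\le|a|x/2$. If $a<0$, this bounds $J$ and $W$
from above. If $a>0$, it shows that $\mathcal O$ is forward invariant and that
$\dot J\ge\frac a2\sqrt{2J-\pi|c|}$ in $\mathcal O$. Thus $W\ge\delta t^2$ and
$\delta t\le x\le Ct$ for large $t$.

In particular $\operatorname{artanh}(z/x)$ is bounded. By \eqref{sys} and
Lemma \ref{basic},
\[
 \frac d{dt}\Bigl(\frac{y^2+z^2}{2}-b\operatorname{artanh}\frac zx+c\varphi\Bigr)
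 =\frac{c(bx-ay)}{r^2}-\frac{b(cx-az)}{2W}=O(t^{-1}).
\]
So $y^2+z^2=O(\log t)$, and $\dot x=O(\log t)$. Put $w=z+\I y$ and $\nu=c+\I b$.
Then $\dot w=-\I xw+\nu$, and
\begin{equation}\label{eta}
 \eta=w+\frac{\I\nu}{x}\qquad\text{satisfies}\qquad
 \dot\eta=-\I x\eta-\frac{\I\nu\dot x}{x^2}.
\end{equation}
The coefficient $-\I x$ is imaginary and the last term is integrable, so $\eta$
and $w$ are bounded. Finally $S=\sqrt{2J}$ satisfies $S=x+O(t^{-1})$ and
$\dot S=\dot J/S=a+O(t^{-2})$. Hence $x=at+O(1)$.
\end{proof}

\subsection{Spin-up when $a=0$}\label{s32}

A reduced solution with $a=0$ belongs to case (B), with $c>0$, $b\neq0$,
$\mu=0$ and $(u,v)=(x,z)$. Formulas \eqref{EF} and \eqref{J} become
\begin{equation}\label{a0}
 E=\frac{r^2}2-b\sigma,\qquad \dot E=-\frac{bcx}{2W},\qquad
 \dot J=-\frac{bcx}{r^2}=\frac{2W}{r^2}\,\dot E .
\end{equation}

\begin{lem}\label{slowlem}
Let $a=0<c$. If $b>0$, there is no reduced solution. If $b<0$, then
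$\mathcal O=\{x>0,\ J>\pi c/2\}$ is forward invariant, and every solution in
$\mathcal O$ satisfies $W\to\infty$ and \eqref{slow} for some $k\in[0,1)$.
\end{lem}

\begin{proof}
If $b>0$, then $\dot E<0$ in $\W$. By Lemma \ref{compact}, a reduced solution
would stay in a compact subset of $\W$, which is incompatible with $\dot E<0$.

Let $b<0$. Then $J$ increases while $x>0$. So $W\ge J-\pi c/2\ge\delta$ along a
solution starting in $\mathcal O$, and this solution stays in
$\mathcal O\subset\W$. Since $e^{|\sigma|}\le2r/\sqrt{2W}$,
\begin{equation}\label{Er}
 E=\frac{r^2}{2}+O\bigl(\log(2+r)\bigr).
\end{equation}
Suppose that $J$ is bounded. There are no equilibria, so Proposition \ref{dich}
gives $r\to\infty$, and $E\to\infty$. Then \eqref{a0} gives
$\dot J\ge\delta\dot E/E$ for large $t$, a contradiction. Hence $J$, $W$, $r$ and
$E$ all tend to infinity.

We take the increasing function $E$ as independent variable. By \eqref{a0} and
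\eqref{Er},
\begin{equation}\label{ratio}
 \frac{d\log J}{d\log E}=\frac WJ\cdot\frac{2E}{r^2}
 =1+O\Bigl(\frac1J+\frac{\log E}{E}\Bigr).
\end{equation}
The right side tends to $1$, so eventually $J\ge E^{1/2}$. The error term is
then integrable with respect to $\log E$, and $J/E$ has a positive limit. This
is also the limit of $2W/r^2=1-(y^2+z^2)/r^2$. Calling it $1-k^2$, we get the
first part of \eqref{slow}, and
\begin{equation}\label{E32}
 \frac d{dt}(2E)^{3/2}=\Bigl(\frac{3|bc|}{1-k^2}+o(1)\Bigr)\frac xr .
\end{equation}

Let $t_n\to\infty$ and $r_n=r(t_n)$. Along a subsequence, the functions
$s\mapsto\xi(t_n+s/r_n)/r_n$ converge locally uniformly to a solution of the
torque-free equations with $x^2+y^2=1$, $y^2+z^2=k^2$ and $x>0$. Its first
component is a translate of $\operatorname{dn}(s,k)$, whose mean over any
interval of length $2K(k)$ is $\pi/(2K(k))$. Hence the mean of $x/r$ over
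$[t,t+2K(k)/r(t)]$ tends to $\pi/(2K(k))$. Integrating \eqref{E32} over
consecutive intervals of this form proves the second part of \eqref{slow}.
\end{proof}

\begin{rmk}
The modulus $k$ need not vanish. The constant in \eqref{ratio} is independent of
the solution once $W$ is large. So if a solution starts with $r$ large and
$2W/r^2$ close to a given $1-k_0^2\in(0,1]$, then $J/E$ changes little, and $k$
is close to $k_0$. When $M_1=0$, there is thus an open set of motions in which
the direction of $\omega$ circles the major axis without approaching it.
\end{rmk}

\subsection{The intermediate axis}\label{s33}

\begin{lem}\label{middle}
A reduced solution with $W$ bounded and $|\xi|\to\infty$ is of type {\rm(Y)}.
\end{lem}

\begin{proof}
Note that $r\to\infty$ and that $J$ is bounded. We first show that
$x=o(|\xi|)$. Since $|z|\le x$, this implies $|y|\to\infty$.

Let $a\ne0$. By \eqref{J}, $\dot J=ax+o(1)$. Suppose that $J$ has no limit, and
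choose $\kappa\ne\pm\pi c/2$ strictly between its lower and upper limits. Along
a sequence of times tending to infinity on which $x\to0$, we have $W\to0$ and
$|\varphi|\to\pi/2$. Hence $x\ge\delta$ at all large times at which $J=\kappa$.
At these times $\dot J$ has the sign of $a$, so the level $\kappa$ is eventually
crossed in one direction only. This contradiction shows that $J$ converges.
Lemma \ref{basic} with $f=x$ now gives $x=o(|\xi|)$.

Let $a=0$. By Lemma \ref{slowlem}, $b<0<c$ and $J\le\pi c/2$ for all $t\geq0$.
Put $\psi=\varphi+\pi/2\in(0,\pi)$, so that $x=r\sin\psi$ and $y=-r\cos\psi$, and
put
\[
 U(\psi,r)=\tfrac12r^2\sin^2\psi-c\psi .
\]
Then $\dot z=-\partial_\psi U$. For large $t$ we have $r^2>2c$, and we define
$\psi_0\in(0,\pi/4)$ by $r^2\sin\psi_0\cos\psi_0=c$. The inequality
$\partial_\psi U>0$ holds exactly on $(\psi_0,\pi/2-\psi_0)$, and
$U(\psi_0,r)\to0$ as $r\to\infty$. Consider
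\[
 \widehat J=J-\frac{\pi c}2-U(\psi_0,r)=U(\psi,r)-U(\psi_0,r)-\frac{z^2}2 .
\]
Since $r\dot r=by$ and $\partial_\psi U(\psi_0,r)=0$,
\[
 \frac{d\widehat J}{dt}=-\frac{bcx}{r^2}-by\sin^2\psi_0
 =|b|\,r\sin\psi_0\,\sin(\psi-\psi_0).
\]
Suppose that $z=0$ and $\dot z<0$ at some large time. Then
$\psi_0<\psi<\pi/2-\psi_0$ and $\widehat J>0$ at that time. The function
$\widehat J$ increases as long as $\psi>\psi_0$, whereas $\psi=\psi_0$ would
force $\widehat J\le0$. So $\widehat J$ increases forever, and eventually
$J>\pi c/2$, a contradiction.

Thus $\dot z\ge0$ at all late zeros of $z$. If $z=\dot z=0$, then
$\ddot z=bx<0$, so $z$ is negative just before that time. Consequently $z$
cannot return to zero from positive values at large times. It follows that
$\dot W=-cz$ eventually does not change sign, and $W$ converges. Lemma
\ref{basic} with $f=z$ gives $z=o(|\xi|)$. As $x^2=z^2+2W$, again $x=o(|\xi|)$.

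To finish we use an elementary fact: if $\dot f=gf+O(1)$ with $g$ real and
continuous, $|g|\to\infty$, and $f$ of polynomial growth, then $f\to0$. This is
clear when $g\to-\infty$. When $g\to+\infty$, the inequality $|f|\ge\delta$ at a
sufficiently large time would force exponential growth.

By \eqref{pq}, this fact gives $p,q\to0$, so $\dot y$ is bounded. Applying it to
$\ddot p=y\dot p+\dot yp$ and $\ddot q=-y\dot q-\dot yq$, we get
$\dot p,\dot q\to0$. That is, $yz\to-a$ and $xy\to-c$. Hence
$\dot y=b-(ac+o(1))y^{-2}$, and the asymptotics of $y$ follow by integration.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We may assume that the solution is reduced. If $W$ is bounded, it is of type (E)
or (Y) by Proposition \ref{dich} and Lemma \ref{middle}. If $W$ is unbounded, so
is $J$. The solution then enters the set $\mathcal O$ of Lemma \ref{fast} or
Lemma \ref{slowlem}, and it is of type (X). Undoing the reduction may turn (X)
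into (Z). The four types clearly exclude each other.

For any torque satisfying \eqref{ass}, changes of sign lead to $a>0$ or to
$a=0$, $b<0<c$. The solutions of type (X) are then those that enter the nonempty
open set $\mathcal O$. So their initial conditions form a nonempty open set, and
the same is true for (Z).

At an equilibrium, the linearization of \eqref{sys} has characteristic
polynomial
\[
 \lambda^3+(x^2-y^2+z^2)\lambda+2xyz,\qquad xyz\ne0 .
\]
No root lies on the imaginary axis, and the roots sum to zero. The stable
manifold therefore has dimension at most two, and type (E) has measure zero.

Every solution of type (Y) eventually stays in
\[
 \Omega=\{|y|\ge1,\ \max(|xy|,|yz|)\le|a|+|c|+1\},
\]
which has finite volume. Let $\Omega_+$ be the set of points whose forward orbit
stays in $\Omega$ and tends to infinity. The time-one map sends $\Omega_+$ into
itself, preserves volume and has no recurrent point there. By Poincar\'e's
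recurrence theorem $\Omega_+$ is a null set. The initial conditions of type (Y)
lie in countably many preimages of $\Omega_+$, so they too form a null set.
\qed

\section{Boundary values and transitions}\label{sec4}

\subsection{Regularized limits of the orbits}

We remove the oscillating terms by partial integration and factor out a
quadratic phase and an imaginary power. This is a standard device of averaging.
It is applied to an isomonodromy equation in \cite{Xu}, where such regularized
limits are called boundary values. Here we first take $S=\sqrt{2J}$ as the
independent variable, so that the phase does not depend on the solution.

\begin{lem}\label{normal}
Let $a>0$, let $\eta$ be as in \eqref{eta}, and put
\[
 \vartheta(S)=\frac{S^2}{2a}+\frac{bc}{a^2}\log S,\qquad
 \zeta=e^{\I\vartheta(S)}\eta .
\]
Along every orbit of type {\rm(X)} we have $\zeta=\zeta_\infty+O(S^{-1})$ for some
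$\zeta_\infty\in\mathbb C$, and
\begin{equation}\label{Sdot}
 \dot S=a+\frac{az^2/2-bc}{S^2}+O(S^{-3}).
\end{equation}
The limit $\zeta_\infty$ defines a bijection from the set of these orbits onto
$\mathbb C$.
\end{lem}

\begin{proof}
Put $h=1/x$. In this proof, $O(h^j)$ denotes $h^j$ times a real analytic
function of $(h,w)$ defined near $\{0\}\times\mathbb C$. By \eqref{J} and
\eqref{eta},
\[
 S=x\Bigl(1-\frac{h^2z^2}2+O(h^3)\Bigr),\qquad
 \dot J=ax\Bigl(1-\frac{bch^2}{a}+O(h^3)\Bigr),\qquad
 \dot\eta=-\I x\eta+O(h^2).
\]
Since $\dot S=\dot J/S$, we obtain \eqref{Sdot} and
\[
 \frac{d\eta}{dS}=\frac{S\dot\eta}{\dot J}
 =-\I\Bigl(\frac Sa+\frac{bc}{a^2S}\Bigr)\eta+O(h^2).
\]
The map $(h,w)\mapsto(1/S,\eta)=(h+O(h^3),\,w+\I\nu h)$ is the identity on $h=0$
and has invertible differential there. So $(1/S,\eta)$ are analytic coordinates
near every compact subset of $\{0\}\times\mathbb C$. The orbits are therefore the
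solutions of an equation
\[
 \frac{d\zeta}{dS}=P(S,\zeta),\qquad
 |P|+\|D_\zeta P\|\le C_LS^{-2}\quad\text{for }|\zeta|\le L,\ S\ge S_L,
\]
where $L$ is arbitrary and $D_\zeta$ is the real differential.

On an orbit of type (X), $\zeta$ is bounded by Theorem \ref{thm1}, so it converges
at the stated rate. Conversely, given $\zeta_\infty$, the right side of
\[
 \zeta(S)=\zeta_\infty-\int_S^\infty P(s,\zeta(s))\,ds
\]
is a contraction on the continuous functions on $[S_1,\infty)$ with
$|\zeta-\zeta_\infty|\le1$, provided that $S_1$ is large. Hence exactly one orbit
has the limit $\zeta_\infty$, and \eqref{Sdot} shows that it is of type (X).
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Changing the signs of $x,y,a,b,x_0$ replaces the second relation in \eqref{bv} by
its complex conjugate. So we may assume $a>0$ in proving \eqref{bv}.

By \eqref{Sdot}, $S-at$ has a limit $x_0$. By Lemma \ref{normal},
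$w=e^{-\I\vartheta(S)}\zeta_\infty+O(S^{-1})$, so
\[
 z^2=\tfrac12|\zeta_\infty|^2
 +\tfrac12\operatorname{Re}\bigl(\zeta_\infty^2e^{-2\I\vartheta(S)}\bigr)+O(S^{-1}).
\]
Partial integration gives
$\int_S^\infty e^{-2\I\vartheta(s)}s^{-2}\,ds=O(S^{-3})$. Integrating \eqref{Sdot}
from $t$ to $\infty$, with $dt=(a^{-1}+O(S^{-2}))\,dS$, we find
\[
 S=at+x_0-\frac{A}{a^2t}+O(t^{-2}),\qquad A=\frac{a|\zeta_\infty|^2}{4}-bc .
\]
Consequently
\[
 \vartheta(S)=\frac{(at+x_0)^2}{2a}+\frac{bc}{a^2}\log t+\chi+O(t^{-1}),\qquad
 \chi=\frac{bc\log a-A}{a^2}.
\]
Together with $x=S+O(t^{-1})$, this proves \eqref{bv} with
$w_0=e^{-\I\chi}\zeta_\infty$.

The real number $\chi$ depends on the solution only through $|\zeta_\infty|$.
Hence $\zeta_\infty\mapsto w_0$ is a bijection of $\mathbb C$, and $w_0$
parametrizes the orbits of type (X). Replacing $\xi(t)$ by $\xi(t+s)$ replaces
$(x_0,w_0)$ by $(x_0+as,w_0)$. Therefore $(x_0,w_0)$ parametrizes the solutions.

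It remains to treat the attitude. The angular momentum in space, $L=QI\omega$,
satisfies $\dot L=QM$. Both $|\omega_1|$ and $|L|$ grow linearly and have bounded
derivatives, and $I\omega/|I\omega|=\pm e_1+O(t^{-1})$. So $\ell=L/|L|$ satisfies
\[
 \ell=\pm Qe_1+O(t^{-1}),\qquad
 \dot\ell=\frac{QM_\perp}{|L|}+O(t^{-2}),\qquad M_\perp=(0,M_2,M_3).
\]
Choose a constant vector $e$ with $e_1\times e=M_\perp$. Then
$\dot Qe=\omega_1QM_\perp+O(1)$, and hence
\[
 \frac d{dt}\Bigl(\ell-\frac{Qe}{\omega_1|L|}\Bigr)=O(t^{-2}).
\]
Thus $\ell$ and $Qe_1$ converge with error $O(t^{-1})$. \qed

\subsection{Proof of Theorem \ref{thm3}}

Suppose that a solution visits both of the regions $z>|x|$ and $z<-|x|$. Then
$p$ and $q$ change sign in opposite directions. By \eqref{pq}, this requires
$\alpha\gamma<0$, that is, $|a|<|c|$.

By Theorem \ref{thm1}, the final sign of $z$ on a solution of type (Z) is
determined by the torque. A solution of past type (Z) has the opposite sign of
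$z$ near $t=-\infty$. So a transition $\mathrm Z\to\mathrm Z$ visits both regions,
and it is impossible when $|a|\ge|c|$. By symmetry, $\mathrm X\to\mathrm X$ is
impossible when $|a|\le|c|$. With Theorem \ref{thm1}, this settles the case
$|a|=|c|$.

Let $|a|>|c|$. Each of the transitions defines an open set. The set of type (Z)
has positive measure, and almost all of its points have past type (X) or (Z).
Hence $\mathrm X\to\mathrm Z$ occurs, and time reversal gives
$\mathrm Z\to\mathrm X$. The solution with $\xi(0)=0$ satisfies $\xi(t)=-\xi(-t)$.
Taking $a>0$ without loss of generality, it has $p,q>0$ for $t>0$, and
$W\to\infty$ by \eqref{caseA}. It is therefore a transition
$\mathrm X\to\mathrm X$.

Finally, a solution bounded on $\R$ converges to equilibria as $t\to\pm\infty$.
By \eqref{equil}, one equilibrium lies in $z>|x|$ and the other in $z<-|x|$, so
the two limits coincide. Then $p$ and $q$ have no zeros, and the solution stays
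in one of these regions for all time. After a symmetry and a rescaling,
Proposition \ref{lyap} applies. The monotone function $V$ has equal limits at
$\pm\infty$, so it is constant, and the solution is an equilibrium. The case
$|a|<|c|$ follows by symmetry. \qed

\end{document}
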